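\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Minimal entropy forced by two odd periods]{Minimal entropy of orientation-reversing sphere homeomorphisms with two odd periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanchard and Franks proved that an orientation-reversing homeomorphism of the sphere with two distinct odd periods $p$ and $q$ has positive topological entropy $h$. We show that $\sinh(ph)\sinh(qh)\geq 1$. Equality is attained whenever $p$ and $q$ are coprime or one divides the other. In particular $h>2\log(1+\sqrt2)/(p+q)$, and this constant is optimal.
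\end{abstract}

\maketitle

\section{Introduction}

A basic problem in low-dimensional dynamics is to find the least entropy of a map with prescribed periods. On the interval it was solved by Block, Guckenheimer, Misiurewicz and Young~\cite{BGMY80}. For orientation-preserving homeomorphisms of the sphere, finitely many periods never force positive entropy.

Orientation-reversing homeomorphisms behave differently. In 1980, Blanchard and Franks~\cite{BF80} proved that on the sphere two distinct odd periods $p$ and $q$ force positive entropy, and Handel~\cite{Han82} extended their theorem to higher genus. These results leave open how large the entropy has to be.

Lower bounds of the form $c/(p+q)$ follow from general estimates for stretch factors. The best one we know comes from applying the theorem of Tsang and Zeng on braids~\cite{TZ24} to the square of the map, and gives asymptotically $c=\log(2+\sqrt3)\approx1.317$. Lanneau, Liechti and Tsang~\cite{LLT24} found a sharp bound for orientation-reversing pseudo-Anosov maps that are fully-punctured. Here, however, there may be almost $p+q$ further singularities, and puncturing them loses a factor of two.

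In this article we find the sharp bound. For positive integers $p,q$, let $\lambda_{p,q}>1$ be the positive root of
$$t^{p+q}-t^p-t^q-1.$$
Equivalently, $h=\log\lambda_{p,q}$ solves $\sinh(ph)\sinh(qh)=1$. Thus $\lambda_{p,q}$ is strictly decreasing in each index, and $\lambda_{rp,rq}^r=\lambda_{p,q}$. The period of an orbit always means its least period.

\begin{thm}\label{thm:main}
Let $f:S^2\to S^2$ be an orientation-reversing homeomorphism with periodic orbits of odd periods $p<q$. Then
$$\htop(f)\geq\log\lambda_{p,q}.$$
Moreover, if $p$ and $q$ are coprime, or if $p$ divides $q$, then equality holds for some such $f$.
\end{thm}

Since $\sinh a\sinh b<\sinh^2\frac{a+b}{2}$ for $a\neq b$, we get
$$\htop(f)>\frac{2\log(1+\sqrt2)}{p+q}\approx\frac{1.763}{p+q}.$$
The pairs $(p,p+2)$ show that this constant cannot be increased. For pairs that are neither coprime nor divisible the inequality holds, but we do not determine the exact minimum.

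On the disk one odd period is enough, and we obtain the minimum for every such period.

\begin{cor}\label{cor:disk}
Let $q\geq3$ be odd. The least entropy of an orientation-reversing homeomorphism of the closed disk with an orbit of period $q$ is $\log\lambda_{1,q}$.
\end{cor}

We also obtain a statement about stretch factors that makes no assumption on the singularities.

\begin{cor}\label{cor:sphere}
Let $k\geq2$. Among orientation-reversing pseudo-Anosov maps of the $2k$-punctured sphere having two puncture orbits of distinct odd lengths, the least stretch factor is $\lambda_{k-1,k+1}$ if $k$ is even, and $\lambda_{k-2,k+2}$ if $k$ is odd.
\end{cor}

\textbf{Outline of the proof of Theorem~\ref{thm:main}.}
The strategy comes from~\cite{LLT24}, which builds on~\cite{HT22,LS20}. There, reversal of orientation makes a characteristic polynomial skew-reciprocal up to cyclotomic factors, and a parity condition then restricts its shape.

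We apply these two constraints to a homological polynomial $\Delta(t,s)$, whose degree in $t$ is $p+q$ however many singularities there are. It comes from the double cover branched over the two orbits, and its second variable records rotation about an orbit of period two. Bounding entropy by twisted homology is classical, see~\cite{Fri86}. The polynomial $\Delta$ is skew-reciprocal, and modulo $2$ it is a product of two binomials, one for each orbit.

Since we have no nonnegative matrix of this size, we study the Newton polygon of $\Delta$ in place of a curve graph. If one of the two binomials forms a side of the polygon, the maximum principle gives exactly the bound $\lambda_{p,q}$. Otherwise the polygon has a vertex with an even coefficient. In a minimal counterexample we rule this out by Parseval's identity and by the Blaschke product method of Smyth~\cite{Smy71}, in the form used by Borwein, Hare and Mossinghoff~\cite{BHM04}.

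\textbf{Organization.}
Section~\ref{sec:background} collects the results we quote. Section~\ref{sec:skew} introduces $\Delta$. The inequality in Theorem~\ref{thm:main} is proved in Sections~\ref{sec:minimal} and~\ref{sec:analysis}. Section~\ref{sec:sharp} contains the examples and the proofs of the corollaries, and Section~\ref{sec:questions} lists some questions.

\section{Background}\label{sec:background}

\subsection{Entropy of a mapping class}

Let $f$ be a homeomorphism of $S^2$ and let $X$ be a finite invariant set. We write $h(f,X)$ for the logarithmic growth rate of word length under the action of $f$ on $\pi_1(S^2\setminus X)$. It does not increase when orbits are removed from $X$. We use the following facts from Nielsen--Thurston theory, see~\cite{FLP12,Boy94,Han82}.

\begin{enumerate}
\item[(E1)] We have $\htop(f)\geq h(f,X)$, with equality for some homeomorphism isotopic to $f$ relative to $X$. A pseudo-Anosov map with stretch factor $\lambda$, whose $1$-prongs lie in $X$, has $\htop(f)=h(f,X)=\log\lambda$.
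\item[(E2)] Suppose $f$ preserves a multicurve in $S^2\setminus X$. For a complementary piece of period $r$, collapse the boundary curves to marked points and let $g$ be the map induced by $f^r$. Then $h(f,X)$ is the maximum over all pieces of $h(g,\text{marked points})/r$.
\item[(E3)] For fixed $|X|$, only finitely many values of $h(f,X)$ lie below any given bound~\cite{Iva88}.
\item[(E4)] If $f$ is $K$-quasiconformal, then $h(f,X)\leq\frac12\log K$~\cite{Ber78}. By Teichm\"uller's theorems, for $|X|\geq 4$ the class of $f$ contains a unique map of least dilatation, and its Beltrami coefficient is a constant multiple of $\bar\psi/|\psi|$ for a rational quadratic differential $\psi$.
\end{enumerate}

At a fixed point of a pseudo-Anosov map, the Lefschetz index is $1$ minus the number of unstable prongs that the map preserves. If the map reverses orientation, it acts on the prongs as a reflection. In that case all its odd iterates have the same index at the point, and its square has index at most $0$.

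\subsection{Mahler measure}

The \textbf{Mahler measure} $M(P)$ of a nonzero Laurent polynomial is the exponential of the mean of $\log|P|$ over the unit circle, or over the unit torus in two variables. For a polynomial in one variable, Jensen's formula gives $M(P)\geq|P(0)|$, with equality if there are no zeros in the open unit disk. The next lemma is the argument of~\cite{Smy71,BHM04}.

\begin{lemma}\label{lem:smyth}
Let $P,P'\in\CC[u]$ satisfy $|P|=|P'|$ on the unit circle and $P(0)=P'(0)\neq0$. If $P'/P=1+cu^k+O(u^{k+1})$ with $k\geq1$, then
$$M(P)\geq|P(0)|\,\frac{|c|+\sqrt{|c|^2+16}}{4}.$$
\end{lemma}

\begin{proof}
Reflecting zeros, we find a polynomial $P_0$ with no zeros in the open unit disk and with $|P_0|=|P|$ on the circle. Then $|P_0(0)|=M(P)$. The functions $P/P_0$ and $P'/P_0$ are bounded by $1$ on the disk. They have the same constant term, of modulus $\kappa=|P(0)|/M(P)$, and their coefficients of $u^k$ differ by a number of modulus $\kappa|c|$.

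Each of these two coefficients has modulus at most $1-\kappa^2$. This is Wiener's inequality, obtained by averaging over $k$-th roots of unity and applying the Schwarz--Pick lemma. Hence $\kappa|c|\leq2(1-\kappa^2)$.
\end{proof}

Let $\Delta$ be a Laurent polynomial in $t,s$ and let $i,j\in\ZZ$. By invariance of Haar measure,
\begin{equation}\label{eq:average}
\log M(\Delta)=\text{mean over }|t_0|=|s_0|=1\text{ of }\log M\big(u\mapsto\Delta(t_0u^i,s_0u^j)\big).
\end{equation}
Choosing $(i,j)$ to isolate a vertex of the Newton polygon, we see that $M(\Delta)$ is at least the modulus of the coefficient at that vertex.

\section{Skew-reciprocity and odd periods}\label{sec:skew}

In this section $f$ is an orientation-reversing pseudo-Anosov map of $S^2$, with $1$-prongs, and $\lambda$ is its stretch factor.

\subsection{Classes of periodic orbits}

The Lefschetz number of $f^2$ is $2$, so $f^2$ has a fixed point of positive index. By the last remark of Section 2.1, this point is not fixed by $f$. Let $\mathbb A$ be the annulus obtained by removing its orbit.

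The map $f$ exchanges the ends of $\mathbb A$ and reverses orientation, so it acts trivially on $H_1(\mathbb A)$. Fix a lift $\tilde f$ to the universal cover. It commutes with a generator $\tau$ of the deck group. If $a\in\mathbb A$ has period $\ell$ and $\tilde f^\ell(\tilde a)=\tau^d(\tilde a)$, the \textbf{class} of its orbit is the monomial $t^\ell s^d$.

We identify monomials with points of $\ZZ^2$, and write $|\gamma|$ for the exponent of $t$ in $\gamma$. A monomial is \textbf{primitive} if it is not a proper power.

\subsection{The polynomial and its parity}

Let $X$ be the union of two distinct orbits of odd period, with classes $x$ and $y$, and put $n=|X|=|x|+|y|$. As $n$ is even, $S^2$ has a double cover branched exactly over $X$. Call its deck involution $\iota$. Together with the universal cover of $\mathbb A$, it defines a $\ZZ\times\ZZ/2$-cover of $S^\circ=\mathbb A\setminus X$. Choose a lift $F$ of $f$ to this cover that lies over $\tilde f$.

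Letting $\tau$ act as $s$ and $\iota$ as $-1$ gives a rank one local system $\mathcal L_s$ on $S^\circ$. Its $H_0$ vanishes, so its $H_1$ has dimension $n$. Let $A_s$ be the action of $F$ on $H_1$, and put
$$\Delta(t,s)=\det(1-tA_s),\qquad \Delta^*(t,s)=\Delta(-t,s).$$
Replacing $F$ by $\iota F$ exchanges $\Delta$ and $\Delta^*$. A bar denotes the substitution $(t,s)\mapsto(t^{-1},s^{-1})$.

\begin{prop}\label{prop:delta}
We have $\Delta\in\ZZ[t,s^{\pm1}]$ and $\Delta(0,s)=1$. Moreover:
\begin{enumerate}
\item $\Delta\equiv(1+x)(1+y)\pmod 2$.
\item $\Delta=\pm\,xy\,\overline{\Delta^*}$.
\item $\Delta(t,s)\neq0$ when $|s|=1$ and $|t|<1/\lambda$.
\item There are integers $c_O$ such that, as power series in $t$,
$$\frac{\Delta^*}{\Delta}=\prod_O\Big(\frac{1+\gamma_O}{1-\gamma_O}\Big)^{c_O},$$
where $O$ runs over the orbits of odd period and $\gamma_O$ is the class of $O$.
\end{enumerate}
\end{prop}

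\begin{proof}
Retract $S^\circ$ to a graph. Then $F$ acts on twisted $0$- and $1$-chains by matrices $F_0,F_1$ over $\ZZ[s^{\pm1}]$, and $\Delta=\det(1-tF_1)/\det(1-tF_0)$. So the coefficients of $\Delta$ lie in $\ZZ[s^{\pm1}]$.

(1) Modulo $2$, this quotient is unchanged if $\iota$ acts as $+1$. The local system then extends to $\mathbb A$, where it is acyclic over $\QQ(s)$. Hence small loops around the points of $X$ form a basis of $H_1(S^\circ)$. They are permuted up to monomials, and the quotient becomes $(1\pm x)(1\pm y)$.

(2) Let $|s|=1$ and $s\neq1$. The monodromy of $\mathcal L_s$ around each puncture is nontrivial, so the intersection pairing of $H_1(S^\circ;\mathcal L_s)$ with $H_1(S^\circ;\mathcal L_{1/s})$ is perfect. Since $f$ reverses orientation, it multiplies this pairing by $-1$. Thus $\alpha\mapsto-1/\alpha$ takes the eigenvalues of $A_s$ to those of $A_{1/s}$. This gives $\Delta=t^n\det(A_s)\overline{\Delta^*}$ and $\det(A_s)\det(A_{1/s})=1$. So $\det A_s$ is a unit of $\ZZ[s^{\pm1}]$, and (1) identifies $t^n\det A_s$ with $\pm xy$.

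(3) For $|s|=1$, the entries of $F_1^k$ are bounded by the lengths of the images of edges under $f^k$. By (E1) these lengths have logarithmic growth rate at most $\log\lambda$.

(4) We have $\log(\Delta^*/\Delta)=2\sum_{k\text{ odd}}\tr(A_s^k)t^k/k$. Let $\hat f$ be the map induced by $F$ on the branched double cover of $\mathbb A$. Then $-2\tr(A_s^k)$ is the difference of the Lefschetz numbers of $\hat f^k$ and $\iota\hat f^k$, twisted by $s$. For odd $k$ both maps exchange the two ends of $\mathbb A$, so only interior fixed points contribute.

Consider an orbit $O$ of class $t^\ell s^d$, and let $k=j\ell$ with $j$ odd. Each point of $O$ contributes to this difference $s^{jd}$ times an integer that does not depend on $j$, because odd iterates have equal indices. This integer is even. Away from $X$ it is $\pm2$ times an index. On $X$ it is the difference of two indices at a point with an even number of prongs, and each of these is $\pm1$. So $O$ contributes $\ell c_Os^{jd}$ to $\tr(A_s^{j\ell})$ for some integer $c_O$. Summing over $j$ gives the factor in (4).
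\end{proof}

By (2), the Newton polygon of $\Delta$ is symmetric under $\gamma\mapsto xy/\gamma$, and corresponding coefficients agree up to sign. We call $xy/\gamma$ the \textbf{mirror} of $\gamma$.

\begin{lemma}\label{lem:mahler}
We have $|\Delta^*|=|\Delta|$ on the unit torus, and $M(\Delta(\cdot,s))\leq\lambda^{n/2}$ for $|s|=1$. Hence $M(\Delta)\leq\lambda^{n/2}$. If $\gamma$ is a vertex of the Newton polygon with an even coefficient, then $\lambda^{|\gamma|}\geq2$.
\end{lemma}

\begin{proof}
The first statement follows from (2) and complex conjugation. The same identity shows that the zeros of $\Delta(\cdot,s)$ are invariant under $t\mapsto-1/\bar t$. So at most $n/2$ of them lie in the open unit disk, and by (3) these have modulus at least $1/\lambda$. Finally, (3) gives $M(\Delta(t/\lambda,s))=1$, which bounds the vertex coefficients of $\Delta(t/\lambda,s)$.
\end{proof}

\subsection{The sides at the vertex $1$}

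Assume now that $x$ and $y$ are linearly independent in $\ZZ^2$. By (1) the Newton polygon is two-dimensional, so it has two sides $e_1,e_2$ at the vertex $1$.

Let $e$ be one of them, and let $v$ be the primitive monomial in its direction. The terms of $\Delta$ on $e$ form a polynomial $P(v)$ of some degree $d\geq1$. Those of $\Delta^*$ form $P^*(v)=P((-1)^{|v|}v)$. Put
$$r=\lambda^{-|v|},\qquad \frac{v^dP^*(1/v)}{P(v)}=\sum_{j\geq0}g_jv^j,\qquad N(e)=r^{-2d}\sum_{j\geq0}g_j^2r^{2j}.$$
The $g_j$ are integers, since $P(0)=1$.

\begin{lemma}\label{lem:sides}
\leavevmode
\begin{enumerate}
\item $P$ has no zeros in $|v|<r$.
\item $|P^*(v/r)|\leq\lambda^n|P(rv)|$ for $|v|\leq1$.
\item $N(e_1)+N(e_2)-1\leq\lambda^{2n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider
$$\phi(t,s)=\frac{\Delta^*(\lambda t,s)}{\Delta(t/\lambda,s)}.$$
Fix $|s|=1$. By Proposition~\ref{prop:delta}(2) and (3), $\phi$ is a rational function of $t$ with no poles in the open unit disk and with modulus $\lambda^n$ on the circle. So $|\phi|\leq\lambda^n$ on the disk. By Parseval's identity, the squares of the coefficients of $\phi$ sum to at most $\lambda^{2n}$.

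All monomials of $\phi$ and of $1/\Delta(t/\lambda,s)$ lie in the cone spanned by $e_1$ and $e_2$. Averaging over the subgroup $\{v=1\}$ of the torus keeps only the powers of $v$. As $e$ lies on the boundary of the cone, the two averages are
$$\phi_e(v)=\frac{P^*(v/r)}{P(rv)}\qquad\text{and}\qquad\frac1{P(rv)}.$$
Both series therefore converge for $|v|<1$, and $|\phi_e|\leq\lambda^n$. This proves (1) and (2).

On $|v|=1$ we have $|\phi_e(v)|=r^{-d}\,|\sum g_jr^jv^j|$. So the squares of the coefficients of $\phi_e$ sum to $N(e)$. The series $\phi_{e_1}$ and $\phi_{e_2}$ are parts of $\phi$ that share only the constant term $1$, and (3) follows.
\end{proof}

\begin{lemma}\label{lem:binomial}
If $x$ or $y$ is primitive and is the other endpoint of $e_1$ or $e_2$, then $\lambda\geq\lambda_{|x|,|y|}$.
\end{lemma}

\begin{proof}
Say $v=x$ and $P=1+av$, with $a\neq0$ an integer. Then $P^*=1-av$ and $|a|r\leq1$. Lemma~\ref{lem:sides}(2) at $v=-a/|a|$ gives
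$$1+1/r\leq1+|a|/r\leq\lambda^n(1-|a|r)\leq\lambda^n(1-r).$$
Since $r=\lambda^{-|x|}$, this says $\lambda^n-\lambda^{|x|}-\lambda^{|y|}-1\geq0$.
\end{proof}

\begin{lemma}\label{lem:24}
Suppose that $P\equiv1\pmod2$, or that $|v|$ is odd and $P=1-v+2av^2$ with $a\neq0$ an integer. Then $N(e)\geq24$.
\end{lemma}

\begin{proof}
Write $P=\sum a_iv^i$ and $\rho=r^d$. In both cases $|g_0|=|a_d|\geq2$, and Lemma~\ref{lem:sides}(1) gives $\rho\leq1/2$. So the term $j=0$ contributes at least $4/\rho^2\geq16$ to $N(e)$.

Suppose $P\equiv1\pmod 2$. Then $\sum g_jv^j\equiv v^d\pmod2$. Let $j\geq1$ be the least index with $g_j\neq0$, so that $j\leq d$.

If $j\leq d/2$, then $g_j$ is even, and it contributes at least $4/\rho\geq8$.

If $j>d/2$, compare coefficients in $v^dP^*(1/v)=P\sum g_iv^i$. Degree $d-j<j$ gives $\pm a_j=g_0a_{d-j}$. Degree $j$ then gives
$$g_j=\pm a_{d-j}-g_0a_j=(\pm1\pm g_0^2)a_{d-j}.$$
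Hence $|g_j|\geq3$, and it contributes at least $9$.

Now suppose $P=1-v+2av^2$. Then $g_1=2a+1$. If $a\neq-1$, this contributes at least $9/\rho\geq18$. If $a=-1$, then $P(1/2)=0$, so $\rho\leq1/4$ and $N(e)\geq64$.
\end{proof}

\section{A minimal counterexample}\label{sec:minimal}

By (E1), the inequality in Theorem~\ref{thm:main} follows from the next statement.

\begin{thm}\label{thm:class}
Let $f$ be an orientation-reversing homeomorphism of $S^2$, and let $X$ be the union of two orbits of odd periods $p<q$. Then $h(f,X)\geq\log\lambda_{p,q}$.
\end{thm}

Suppose this is false. Choose a counterexample with $n=p+q$ minimal, and then, using (E3), with $h=h(f,X)$ minimal. Thus
\begin{equation}\label{eq:counter}
\sinh(ph)\sinh(qh)<1.
\end{equation}

\begin{lemma}\label{lem:pa}
The class of $f$ relative to $X$ is pseudo-Anosov.
\end{lemma}

\begin{proof}
A class of finite order is represented by a conjugate of a map $z\mapsto e^{i\theta}/\bar z$. The points of odd period of such a map lie on the unit circle and all have the same period. So our class has infinite order.

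Suppose it is reducible. After an isotopy, $f$ preserves a multicurve consisting of a single orbit of essential curves. All edges of the dual tree lie in one orbit, so the tree is a star. The map cannot exchange the two sides of a single curve, as there are points of odd period. So the curves bound $r\geq1$ disjoint disks that are permuted cyclically. Each disk contains at least two points of $X$. Thus $r$ divides $p$ or $q$, and is odd.

We apply (E2) and the minimality of $n$.
\begin{itemize}
\item Suppose the disks contain only the orbit of period $p$. Then $r<p$. Collapsing the disks gives a map with periods $r$ and $q$, so $h\geq\log\lambda_{r,q}$.
\item Suppose they contain only the orbit of period $q$, and $r\neq p$. Then $r<q$, and in the same way $h\geq\log\lambda_{p,r}$.
\item Otherwise they contain the orbit of period $q$, and either they contain both orbits or $r=p$. In both cases $r$ divides $p$, and $r>1$ because the curves are essential. The first return map to one disk, with its boundary collapsed, has periods $1$ and $q/r$. So $h\geq\frac1r\log\lambda_{1,q/r}=\log\lambda_{r,q}$.
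\end{itemize}
In every case $h\geq\log\lambda_{p,q}$, a contradiction.
\end{proof}

\begin{rmk}\label{rmk:pa}
If $p$ and $q$ are coprime, the third case cannot occur, and the first two give strict inequalities. So once Theorem~\ref{thm:class} is proved, any class attaining equality for a coprime pair is pseudo-Anosov.
\end{rmk}

From now on $f$ is the pseudo-Anosov representative and $\lambda=e^h$. We fix $\mathbb A$ and $\tilde f$ as in Section~\ref{sec:skew}, and let $x,y$ be the classes of the two orbits, with $|x|=p$ and $|y|=q$.

\begin{lemma}\label{lem:short}
Every orbit of odd period less than $q$ has class $x$.
\end{lemma}

\begin{proof}
An orbit of odd period $r<q$ with $r\neq p$ would give $h\geq\log\lambda_{p,r}>\log\lambda_{p,q}$, by minimality of $n$.

Suppose an orbit of period $p$ has class $x'\neq x$. Let $\Delta'$ be the polynomial of Section~\ref{sec:skew} for this orbit and our given orbit of period $p$. It has degree $2p$ in $t$. By Proposition~\ref{prop:delta}(4), it contains no odd power of $t$ below $t^p$. By Proposition~\ref{prop:delta}(1), the coefficient $T(s)$ of $t^p$ has at least two terms.

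The maximum modulus of a Laurent polynomial with at least two terms on the unit circle is at least the sum of the moduli of its two extreme coefficients. So $|T(s)|\geq2$ for some $|s|=1$. For this $s$, apply Lemma~\ref{lem:smyth} to $\Delta'(t,s)$ and $\Delta'(-t,s)$, where $|c|\geq4$. With Lemma~\ref{lem:mahler} we get $\lambda^p\geq1+\sqrt2$. This means $\sinh(ph)\geq1$, contradicting~\eqref{eq:counter}.
\end{proof}

\begin{lemma}\label{lem:primitive}
The monomial $x$ is primitive, and $x,y$ are linearly independent. If $q\leq3p$, then $y$ is primitive too.
\end{lemma}

\begin{proof}
Suppose that $x$ or $y$ equals $(t^\ell s^d)^k$ with $k>1$. Then $k$ and $\ell$ are odd. It suffices to show that $\ell>p$.

The invariant foliations of $f$ define a complex structure on $S^2$ and a quadratic differential $\varphi$, with poles at the $1$-prongs. The universal cover of $\mathbb A$ is conformally $\CC$. The map $g=\tau^{-d}\tilde f^\ell$ reverses orientation, extends to $\CC\cup\{\infty\}$ fixing $\infty$, and has an orbit of period $k$. Let $Y$ consist of this orbit and $\infty$.

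The map $g^2$ is $\lambda^{4\ell}$-quasiconformal. Its Beltrami coefficient is a nonzero constant multiple of $\bar{\tilde\varphi}/|\tilde\varphi|$, where $\tilde\varphi$ is the lift of $\varphi$. Since $\tilde\varphi$ has infinitely many poles, it is not proportional to a rational differential. By (E4), $g^2$ does not have least dilatation in its class relative to $Y$, and therefore $h(g,Y)<\ell h$.

Either $1+k<n$, or $(p,q)=(1,k)$ and $\ell=1$. In both cases our choice of counterexample shows that $(g,Y)$ satisfies Theorem~\ref{thm:class}. Hence
$$h>\tfrac1\ell\log\lambda_{1,k}=\log\lambda_{\ell,k\ell}.$$
As $k\ell\leq q$ and $h<\log\lambda_{p,q}$, we conclude that $\ell>p$.
\end{proof}

\section{Analysis of the Newton polygon}\label{sec:analysis}

We now derive a contradiction, which will prove Theorem~\ref{thm:class}. Let $\Delta$ be the polynomial of $X$, and put $K=\lambda^n$.

Inequality~\eqref{eq:counter} is equivalent to $\lambda^q<\coth(ph/2)$. With $u=\lambda^p-1$ this reads $K<2/u+3+u$. We have $u\geq ph$, and $u<\sqrt2$ because $\sinh(ph)<1$. Therefore
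\begin{equation}\label{eq:upper}
K<\frac{2}{ph}+4.42.
\end{equation}

By Proposition~\ref{prop:delta}(4) and Lemma~\ref{lem:short}, there is an integer $m$ with
$$\frac{\Delta^*}{\Delta}\equiv\Big(\frac{1+x}{1-x}\Big)^m\pmod{t^q}.$$
The coefficient of $x$ in $\Delta$ is $-m$, so $m$ is odd. Exchanging $\Delta$ and $\Delta^*$ if necessary, we assume $m>0$. Then
\begin{equation}\label{eq:G}
G=(1-x)^m\Delta^*-(1+x)^m\Delta\equiv0\pmod{t^q}.
\end{equation}
Since $m$ is odd, Proposition~\ref{prop:delta}(2) gives
\begin{equation}\label{eq:A}
(1-x)^m\Delta+(1+x)^m\Delta^*=\pm\,x^{m+1}y\,\overline G.
\end{equation}
So the left side of~\eqref{eq:A} has degree at most $(m+1)p$ in $t$.

Divide $\ZZ^2$ into \textbf{layers}, the lines parallel to $x$. Order them so that the layer of $y$ is above the layer of $1$. Multiplication by $x$ preserves each layer. As $x$ is primitive, the part of $\Delta$ in its highest nonzero layer has the form
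$$\gamma\,(b_0+b_1x+\cdots),\qquad b_0\neq0.$$
Here $\gamma$ is a vertex of the Newton polygon. Its mirror is the last term of the lowest layer.

If $\gamma=y$, then the segment from $1$ to $x$ is a side of the polygon, and Lemma~\ref{lem:binomial} contradicts~\eqref{eq:counter}. So $\gamma\neq y$. Also $\gamma\neq xy$, since $y$ precedes $xy$ in its layer and has an odd coefficient. By Proposition~\ref{prop:delta}(1), $b_0$ is even. Lemma~\ref{lem:mahler} gives
\begin{equation}\label{eq:vertex}
\lambda^{|\gamma|}\geq2\qquad\text{and}\qquad\lambda^{n-|\gamma|}\geq2.
\end{equation}

If $|\gamma|<q$, the coefficient of $\gamma$ in~\eqref{eq:G} shows that $|\gamma|$ is even. Then $\gamma$ has coefficient $2b_0\neq0$ in~\eqref{eq:A}. Thus
\begin{equation}\label{eq:gap}
|\gamma|<q\quad\Longrightarrow\quad|\gamma|\leq(m+1)p.
\end{equation}

\subsection*{Case 1: $|\gamma|<q-p$.}
Now $|\gamma|$ is even and $|\gamma x|<q$. The coefficient of $\gamma x$ in~\eqref{eq:G} gives $b_1=-mb_0$.

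Choose an integral linear form on $\ZZ^2$ that is positive on $x$ and decreases rapidly from one layer to the next. Then $\gamma$ and $\gamma x$ are the two monomials of $\Delta$ on which it is smallest. Specialize $\Delta$ and $\Delta^*$ along this form as in~\eqref{eq:average}, and divide by the lowest power of $u$. For every $(t_0,s_0)$, Lemma~\ref{lem:smyth} applies with $|P(0)|=|b_0|\geq2$ and $|c|=2m$. Averaging and using Lemma~\ref{lem:mahler}, we get
$$K\geq M(\Delta)^2\geq\big(m+\sqrt{m^2+4}\big)^2>6.4m+4.$$

On the other hand, \eqref{eq:vertex} and~\eqref{eq:gap} give $ph\geq\log2/(m+1)$. So~\eqref{eq:upper} yields $K<2.89m+7.31$. The two bounds are incompatible for $m\geq1$.

\medskip
In the remaining cases $|\gamma|\geq q-p$, and we claim that
\begin{equation}\label{eq:ratio}
q\leq(m+2)p.
\end{equation}
If $|\gamma|<q$, this follows from~\eqref{eq:gap}. If $|\gamma|\geq q$, then~\eqref{eq:vertex} gives $\lambda^p\geq2$. Hence $\lambda^q<\coth(ph/2)\leq3$, and $q<2p$.

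\subsection*{Case 2: $|\gamma|\geq q-p$ and $m\geq3$.}
Apply Lemma~\ref{lem:smyth} to $\Delta(t,1)$ and $\Delta^*(t,1)$, where $|c|=2m$. With Lemma~\ref{lem:mahler} this gives
$$K\geq\Big(\frac{m+\sqrt{m^2+4}}2\Big)^2>m^2+1\geq10.$$
By~\eqref{eq:ratio} we have $n\leq(m+3)p$, so $ph\geq\log10/(m+3)$. Then~\eqref{eq:upper} yields $K<0.87(m+3)+4.42$. This is less than $m^2+1$ for $m\geq3$, a contradiction.

\subsection*{Case 3: $|\gamma|\geq q-p$ and $m=1$.}
By~\eqref{eq:ratio} we have $q\leq3p$, so $y$ is primitive by Lemma~\ref{lem:primitive}. Let $e$ be either side at the vertex $1$, with polynomial $P$. The monomial $xy$ is not on $e$, since $x$ and $y$ are independent. There are three possibilities.
\begin{itemize}
\item The side contains $y$. Since $|y^2|>n$, it ends at $y$, and Lemma~\ref{lem:binomial} contradicts~\eqref{eq:counter}.
\item The side contains $x$. Then it is the lowest layer, and it ends at the mirror of $\gamma$. This endpoint is not $x$, and its exponent of $t$ is $n-|\gamma|\leq2p$. So $P=1-x+2ax^2$ with $a\neq0$.
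\item The side contains neither. Then $P\equiv1\pmod2$.
\end{itemize}
Thus Lemma~\ref{lem:24} applies to both sides, and Lemma~\ref{lem:sides}(3) gives $K^2\geq47$.

Let $\mu=(1+\sqrt5)/2$. Then $\mu^8=47-\mu^{-8}<47$, so $nh>4\log\mu$. Since $q-p\leq n/2$,
$$2\sinh(ph)\sinh(qh)=\cosh(nh)-\cosh((q-p)h)\geq\cosh(nh)-\cosh(nh/2).$$
The right side increases with $nh$, and at $nh=4\log\mu$ it equals $\frac72-\frac32=2$. This contradicts~\eqref{eq:counter}.

All cases are excluded, and Theorem~\ref{thm:class} is proved.\qed

\section{Sharpness of Theorem~\ref{thm:main}}\label{sec:sharp}

By (E1) and Theorem~\ref{thm:class}, it is enough to find $f$ and $X$ with $h(f,X)\leq\log\lambda_{p,q}$. For coprime pairs we use the construction of~\cite[Section~5]{LLT24}, which is closely related to that of~\cite{LS20}. There it is carried out for $q-p\in\{2,4\}$.

\begin{prop}\label{prop:examples}
Let $p<q$ be odd. If they are coprime, or if $p$ divides $q$, there is an orientation-reversing homeomorphism $f$ of $S^2$ with orbits of periods $p$ and $q$ whose union $X$ satisfies $h(f,X)=\log\lambda_{p,q}$.
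\end{prop}

\begin{proof}
Suppose $p$ and $q$ are coprime. Let $k$ be an inverse of $p$ modulo $n=p+q$. For $j\in\ZZ/n$ put $z_j=e^{2\pi ijk/n}$, and let $a_j$ be the arc of the unit circle from $z_j$ to its neighbor $z_{j+p}$. The map $R(z)=e^{2\pi ik/n}/\bar z$ reverses orientation and sends $a_j$ to $a_{j+1}$.

Let $\sigma$ be a half-twist along $a_0$, and put $f=R\sigma$. Then $X=\{z_j\}$ consists of the two orbits $\{z_1,\dots,z_p\}$ and $\{z_{p+1},\dots,z_n\}$.

Replace each $z_j$ by a small circle around it. These circles and the shortened arcs $a_j$ form a spine of $S^2\setminus(X\cup\{0,\infty\})$. The map $f$ induces a graph map of this spine that permutes the small circles. Apart from arcs of these circles, the image of $a_j$ is $a_{j+1}$, except that the images of the two neighbors $a_p$ and $a_q$ of $a_0$ also cross $a_1$ once.

So $h(f,X)$ is at most the logarithm of the spectral radius $\nu$ of the digraph with edges $j\to j+1$, $p\to1$ and $q\to1$. This digraph has three simple cycles. They have lengths $p$, $q$ and $n$, and all pass through the vertex $1$. Hence $\nu^{-p}+\nu^{-q}+\nu^{-n}=1$, that is, $\nu=\lambda_{p,q}$.

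Now suppose $p>1$ divides $q$. The map $z\mapsto e^{2\pi i/p}/\bar z$ cyclically permutes $p$ small disks centered on the unit circle. Modify it inside one disk so that the first return map, with the boundary collapsed, represents the class just constructed for the pair $(1,q/p)$. This gives an orbit of period $q$. Add an orbit of period $p$ on the unit circle outside the disks. By (E2), $h(f,X)=\frac1p\log\lambda_{1,q/p}=\log\lambda_{p,q}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:disk}]
On the boundary circle all periods are $1$ or $2$, so the given orbit is interior. Collapsing the boundary does not increase entropy and produces a fixed point. So Theorem~\ref{thm:main} applies to the pair $(1,q)$.

For equality, take the class of Proposition~\ref{prop:examples} for $(1,q)$. It is pseudo-Anosov by Remark~\ref{rmk:pa}. Blowing up the marked fixed point of its pseudo-Anosov representative to a circle does not change the entropy.
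\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
Let $p<q$ be the two odd lengths. Then $p+q\leq2k$, and Theorem~\ref{thm:main} shows that the stretch factor is at least $\lambda_{p,q}\geq\lambda_{p,2k-p}$. For $p<k$, the identity
$$2\sinh(ph)\sinh((2k-p)h)=\cosh(2kh)-\cosh(2(k-p)h)$$
shows that $\lambda_{p,2k-p}$ decreases as $p$ increases. The largest odd $p<k$ is $k-1$ or $k-2$. The resulting pair is coprime, so Proposition~\ref{prop:examples} and Remark~\ref{rmk:pa} provide a map attaining the bound.
\end{proof}

\section{Discussion and further questions}\label{sec:questions}

Three questions remain.

First, what is the least entropy when $1<\gcd(p,q)<p$? The first such pair is $(9,15)$. Theorem~\ref{thm:main} gives a lower bound, but the construction of Proposition~\ref{prop:examples} does not apply.

Second, Handel~\cite{Han82} showed that $g+2$ distinct odd periods force positive entropy for an orientation-reversing homeomorphism of the closed orientable surface of genus $g$. What is the sharp bound there? Our argument uses the sphere in two essential ways. It provides the orbit of period two that defines the variable $s$, and it makes $\Delta$ a product of two binomials modulo $2$.

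Third, does Corollary~\ref{cor:sphere} hold without the hypothesis on the puncture orbits? If all puncture orbits have even length, the polynomial of the double cover branched over the punctures need not detect the entropy, so a different argument seems necessary.

\end{document}
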